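\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
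\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\Dcoh}{D^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\RG}[1]{\mathbb{R}\underline{\Gamma}^{\dagger}_{#1}}

\begin{document}
\title{A short proof of Caro's characterization of overcoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caro proved that a coherent $F$-complex of arithmetic $\D$-modules on a proper smooth formal scheme is overcoherent if and only if its extraordinary inverse images are coherent. We derive this theorem from a single alteration of the ambient space and the projection formula. Neither properness nor the Frobenius structure is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

The usefulness of Berthelot's arithmetic $\D$-modules as $p$-adic coefficients depends on finiteness conditions that survive the cohomological operations (see \cite{BeIntro}). Let $\V$ be a complete discrete valuation ring of mixed characteristic with perfect residue field, and let $\PP$ be a smooth formal $\V$-scheme with special fibre $P$. Coherence over $\D^\dagger_{\PP,\Q}$ can be lost both by localizing away from a divisor and by taking an extraordinary inverse image.

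Caro introduced in \cite{Ca04} the \emph{overcoherent} complexes, which stay coherent under localization, even after a smooth pullback. He showed that they also stay coherent under every extraordinary inverse image. In \cite[2.2.1]{Ca09} he proved the converse for $F$-complexes on a proper $\PP$. His proof first shows that the cohomology sheaves are generically $F$-isocrystals. It then runs two interlocking inductions on the dimension of the support. It uses alterations three times, a descent theorem for overconvergence, and the equivalence between overconvergent and overcoherent $F$-isocrystals. We know of no other proof.

The proof given here uses no theorem on isocrystals and no induction on the dimension. It starts from a step in Berthelot's proof \cite{BeCoh} of the coherence of $\OO_\PP({}^\dagger T)_\Q$: the constant coefficient is a direct summand of its direct image from a smooth alteration of $P$. Our observation is that, by the projection formula, the same then holds for \emph{every} quasi-coherent complex. So we need not know anything about the structure of the complex or of its support. We alter $P$ once, turning the closed subscheme of interest into a normal crossing divisor, and apply the hypothesis to the strata of that divisor. This last step is the one made for isocrystals in \cite[2.1.2]{Ca09}. The resulting Theorem \ref{main} holds without properness or Frobenius, as was expected in \cite[2.2.2]{Ca09}.

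\medskip

The note has two parts. The first recalls the formalism and treats normal crossing subschemes. It includes a comparison between the two possible meanings of ``$u^!\E$ is coherent'' (Lemma \ref{compare}). These meanings are tacitly identified in \cite{Ca09}, and a reader who states the hypothesis in terms of inductive systems can skip that lemma. The second part proves Berthelot's splitting and deduces the theorem.

\begin{center}
{\bf Notation}
\end{center}

The residue field of $\V$ is $k$, of characteristic $p>0$, and its fraction field is $K$. Formal schemes are smooth over $\V$, and $P,Q,U,\dots$ are the special fibres of $\PP,\QQ,\U,\dots$. Our statements being local, we may take formal schemes to be separated and quasi-compact. Closed subschemes of special fibres, including intersections and inverse images, carry their reduced structure. We write $d_f$ for the relative dimension of a morphism $f$.

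\section{Overcoherence on a closed subscheme}

\subsection{Recollections and notation}

Apart from de Jong's theorem, we rely on the following general properties of the cohomological operations.

\begin{vide}[Coherence]\label{coh}
Write $LD(\PP)$ for Berthelot's category $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\Dh^{(\bullet)}_\PP)$ of quasi-coherent inductive systems \cite[4.2]{BeIntro}. Inverting $p$ and passing to the limit on the level gives a functor $\varinjlim\colon LD(\PP)\to D(\D^\dagger_{\PP,\Q})$. It identifies a full subcategory of $LD(\PP)$ with $\Dcoh(\D^\dagger_{\PP,\Q})$. We call the objects of this subcategory \emph{coherent}, and we compute all operations in $LD$.

Coherence is local, and it is stable under cones and direct summands \cite[\S2]{Ca16}. The rings $\Dh^{(m)}_\PP$ have finite homological dimension \cite[4.4]{Be2}. Hence a coherent object is locally isomorphic to a system
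\begin{equation}\label{model}
\bigl(\Dh^{(m)}_\PP\otimes_{\Dh^{(m_0)}_\PP}\M\bigr)_{m\ge m_0},
\end{equation}
where $\M$ is a bounded complex of direct summands of finite free $\Dh^{(m_0)}_\PP$-modules.
\end{vide}

\begin{vide}[Direct and inverse images]
A morphism $f\colon\PP'\to\PP$ gives functors $f^!$ and $f_+$ between $LD(\PP)$ and $LD(\PP')$, compatible with composition. Coherence is preserved by $f^!$ for smooth $f$, and by $f_+$ for proper $f$ \cite[4.3]{BeIntro}. For a closed immersion $u$, the functor $u_+$ is exact and fully faithful on coherent modules (Berthelot--Kashiwara, \cite[5.3.3]{BeIntro}).

Let $\otimes$ be the completed derived tensor product over $\OO$. Its unit $\OO_{\PP,\Q}$ is coherent, and $f^!\OO_{\PP,\Q}=\OO_{\PP',\Q}[d_f]$. For $\FF\in LD(\PP)$ and $\G\in LD(\PP')$, the projection formula \cite[2.1.4]{Ca04} reads
\begin{equation}\label{proj}
f_+(\G)\otimes\FF\simeq f_+\bigl(\G\otimes f^!\FF[-d_f]\bigr).
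\end{equation}
\end{vide}

\begin{vide}[Local cohomology]
See \cite[2.2]{Ca04} and \cite[\S\S4--5]{Ca16}. For closed subschemes $Z,Z'$ of $P$ and $\FF\in LD(\PP)$, there are localization and Mayer--Vietoris triangles
\begin{gather}
\RG{Z}\FF\to\FF\to({}^\dagger Z)\FF\xrightarrow{+1},\label{loc}\\
\RG{Z\cap Z'}\FF\to\RG{Z}\FF\oplus\RG{Z'}\FF\to\RG{Z\cup Z'}\FF\xrightarrow{+1},\label{MV}
\end{gather}
and isomorphisms
\begin{equation}\label{rules}
\RG{Z}\RG{Z'}\FF\simeq\RG{Z\cap Z'}\FF,\qquad
f^!\RG{Z}\FF\simeq\RG{f^{-1}(Z)}f^!\FF,\qquad
\RG{Z}\FF\simeq\RG{Z}(\OO_{\PP,\Q})\otimes\FF .
\end{equation}
If $\FF$ is coherent with support in $Z$, then $\RG{Z}\FF\to\FF$ is an isomorphism. If $Z\subset P$ lifts to a closed immersion $u\colon\ZZ\to\PP$ of smooth formal schemes, then
\begin{equation}\label{uu}
\RG{Z}\FF\simeq u_+u^!\FF .
\end{equation}
Such a lifting exists whenever $Z$ is smooth and $\PP$ is affine.
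\end{vide}

\begin{vide}[Duality]\label{dual}
The dual functor $\DD$ on coherent complexes satisfies $\DD\DD\simeq\mathrm{id}$ \cite{Vi00}, and the Spencer resolution gives $\DD\OO_{\PP,\Q}\simeq\OO_{\PP,\Q}$. For $f$ proper and $\FF,\G$ coherent, relative duality (\cite{Vi04}, \cite[1.2.7]{Ca06}) gives isomorphisms
\[
\DD f_+\G\simeq f_+\DD\G,\qquad
\mathrm{Hom}(f_+\G,\FF)\simeq\mathrm{Hom}(\G,f^!\FF),
\]
compatible with restriction to open subsets of $\PP$. We use the second one only when $f$ is also smooth.
\end{vide}

\subsection{Definitions and first properties}

\begin{defi}[{\cite[3.1.1]{Ca04}, \cite[1.2.3]{Ca09}}]
Let $\E\in\Dcoh(\D^\dagger_{\PP,\Q})$, and let $X$ be a closed subscheme of $P$.
\begin{enumerate}
\item The complex $\E$ is \emph{overcoherent} if $\varinjlim\,({}^\dagger T)g^!\E$ lies in $\Dcoh(\D^\dagger_{\PP',\Q})$ for every smooth $g\colon\PP'\to\PP$ and every divisor $T$ of $P'$.
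\item The complex $\E$ is \emph{overcoherent on $X$} if $\varinjlim f^!\E$ lies in $\Dcoh(\D^\dagger_{\PP',\Q})$ for every $f\colon\PP'\to\PP$ with $f(P')\subset X$.
\end{enumerate}
For an $F$-complex, both conditions bear on the underlying complex.
\end{defi}

\begin{vide}\label{trans}
Let $g\colon\PP'\to\PP$ be smooth. If $\E$ is overcoherent on $X$, then $g^!\E$ is overcoherent on every closed subscheme of $g^{-1}(X)$. Indeed, $g^!\E$ is coherent and $f^!g^!\simeq(gf)^!$.
\end{vide}

To apply $u_+$ in \eqref{uu}, we need the system $u^!\E$ to be coherent, and not only its limit. This distinction is studied in \cite{Ca12}, where sufficient conditions are given. The Baire argument from Grothendieck's factorization theorem shows that no condition is needed in our setting.

\begin{lemm}\label{compare}
Let $u\colon\ZZ\to\PP$ be a closed immersion, and let $\E$ be coherent on $\PP$. If $\varinjlim u^!\E\in\Dcoh(\D^\dagger_{\ZZ,\Q})$, then $u^!\E$ is coherent.
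\end{lemm}

\begin{proof}
The question is local. We may assume that $\PP$ and $\ZZ=\mathrm{Spf}\,A$ are affine with coordinates, and that $\E$ and $\varinjlim u^!\E$ come from complexes $\M$ and $\NN$ as in \eqref{model}. Then $u^!\E$ is the system
\[
\FF^{(m)}=\Dh^{(m)}_{\ZZ\to\PP}\otimes_{u^{-1}\Dh^{(m_0)}_\PP}u^{-1}\M\,[d_u].
\]
As $\NN$ is strictly perfect, after shrinking we may represent the isomorphism $\D^\dagger_{\ZZ,\Q}\otimes\NN\simeq\varinjlim_m\FF^{(m)}_\Q$ by a map of complexes. This map involves finitely many sections and relations. After multiplication by a power of $p$, it therefore comes from compatible maps $\Dh^{(m)}_\ZZ\otimes\NN\to\FF^{(m)}$ for all large $m$. Let $\CC^{(m)}$ be their cones. We must show that $\CC^{(\bullet)}=0$ in $LD(\ZZ)$.

The complexes $\CC^{(m)}$ are uniformly bounded. Their terms are direct summands of $p$-adic completions of free $\OO_\ZZ$-modules. Such sheaves have no higher cohomology on $\ZZ$, and $\OO_\ZZ$-linear maps between them correspond to $A$-linear maps on global sections. Put $C_m=\Gamma(\ZZ,\CC^{(m)})$, with structure maps $\rho_{nm}\colon C_m\to C_n$. Since $\varinjlim_m\CC^{(m)}_\Q$ is acyclic and $\ZZ$ is noetherian, $\varinjlim_m C_{m,\Q}$ is acyclic. Call any map $p^e\rho_{nm}$, with $e\geq0$ and $n\geq m$, a \emph{transition}.

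\smallskip
\emph{For each $m$, some transition sends all cycles of $C_m$ to boundaries.}
Let $J\subset C_m$ be the module of cycles, in all degrees. For $n\ge m$, consider the $K$-Banach space
\[
B_n=\{(z,y)\in J_\Q\times C_{n,\Q}\ :\ \rho_{nm}(z)=dy\}.
\]
By acyclicity of the limit, the images of the projections $B_n\to J_\Q$ cover the Banach space $J_\Q$. By Baire's theorem one image is not meagre, so that projection is open by the open mapping theorem. The image of $B_n\cap(J\times C_n)$ then contains some $p^eJ$, as required.

\smallskip
\emph{For each $m$, some transition from $C_m$ is $A$-linearly null-homotopic.}
Suppose that a transition is homotopic to a map $\phi\colon C_m\to C_n$ vanishing in degrees $>i$; this holds for large $i$. Then $\phi^i$ takes values in cycles. Choose $\tau\colon C_n\to C_{n'}$ as in the previous step. The module $C^i_m$ is a summand of a completed free module and $C^{i-1}_{n'}$ is complete. Lifting the images of the basis vectors thus gives an $A$-linear map $h\colon C_m^i\to C_{n'}^{i-1}$ with $dh=\tau\phi^i$. Now $\tau\phi-dh-hd$ vanishes in degrees $\ge i$. Descending induction on $i$ proves the claim.

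\smallskip
These homotopies pass to sheaves. So for each $m$ some transition kills the cohomology sheaves of $\CC^{(m)}$. By the definition of the localization $\underrightarrow{LD}_\Q$, each system $\mathcal H^i(\CC^{(\bullet)})$ becomes zero there. Hence so does the bounded complex $\CC^{(\bullet)}$.
\end{proof}

\subsection{The case of normal crossings}

The argument for the next lemma is that of \cite[1.2.9]{Ca09}.

\begin{lemm}\label{snc}
Let $Z=Z_1\cup\dots\cup Z_r$, where the $Z_i$ are closed subschemes of $P$ such that $\bigcap_{i\in I}Z_i$ is smooth for every nonempty set $I$ of indices. If $\E$ is overcoherent on $Z$, then $\RG{Z}\E$ is coherent.
\end{lemm}

\begin{proof}
If $r=1$, we work locally and lift $Z\subset P$ to $u\colon\ZZ\to\PP$. Then $u^!\E$ is coherent by \ref{compare}, and so is $\RG{Z}\E\simeq u_+u^!\E$. If $r>1$, put $Z'=\bigcup_{i\ge2}Z_i$. By induction on $r$, the lemma holds for $Z_1$, for $Z'$ and for $Z_1\cap Z'=\bigcup_{i\ge2}(Z_1\cap Z_i)$. We conclude by \eqref{MV}.
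\end{proof}

\section{On the equivalence of the two notions}

\subsection{The case of the constant coefficient}

In this subsection $P$ is integral and $q\colon\QQ=\widehat{\mathbb P}^N_\PP\to\PP$ is the projection. We fix a smooth integral closed subscheme $Y\subset Q$ such that $Y\to P$ is surjective and generically finite étale. Put
\[
\LL=\RG{Y}q^!\OO_{\PP,\Q}=\RG{Y}\OO_{\QQ,\Q}[N].
\]
The following splitting is due to Berthelot \cite{BeCoh}. We prove it by extending the evident splitting from a dense open subset.

\begin{prop}\label{split}
The module $\OO_{\PP,\Q}$ is a direct summand of $q_+\LL$.
\end{prop}

\begin{proof}
$1^\circ)$ \emph{Local description.} On an open subset $\W\subset\QQ$ where $Y\cap W\subset W$ lifts to $u\colon\Y\to\W$, formula \eqref{uu} and \ref{dual} give
\[
\LL|_\W\simeq u_+\OO_{\Y,\Q}\simeq(\DD\LL)|_\W .
\]
Let $\M$ be either $\LL$ or $\DD\LL$. It is thus a coherent module with support in $Y$. By Berthelot--Kashiwara, $\mathcal Hom_{\D^\dagger_{\QQ,\Q}}(\M,\LL)$ is a sheaf on $Y$ locally isomorphic to the sheaf of horizontal sections of $\OO_{\Y,\Q}$. The latter is constant: its sections on any nonempty open set form the unramified extension of $K$ whose residue field is the algebraic closure of $k$ in $k(Y)$. A locally constant sheaf on an irreducible space is constant. Hence $\mathcal Hom_{\D^\dagger_{\QQ,\Q}}(\M,\LL)$ is a constant sheaf on $Y$.

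\smallskip
$2^\circ)$ \emph{Extension of morphisms.} Let $\U\subset\PP$ be a nonempty open subset, and put $\W=q^{-1}(\U)$. We claim that every morphism $(q_+\M)|_\U\to\OO_{\U,\Q}$ extends to $\PP$. Since $\RG{Y}\M\simeq\M$, its adjoint factors as
\[
\M|_\W\to\LL|_\W\to(q^!\OO_{\PP,\Q})|_\W ,
\]
where the second arrow is the canonical one. The first arrow extends to $\QQ$ by $1^\circ)$, and the claim follows by adjunction.

With $\M=\LL$, this says that every morphism $(q_+\LL)|_\U\to\OO_{\U,\Q}$ extends to $\PP$. With $\M=\DD\LL$ it says, after dualizing, that every morphism $\OO_{\U,\Q}\to(q_+\LL)|_\U$ extends to $\PP$.

\smallskip
$3^\circ)$ \emph{The splitting.} Choose a nonempty affine $\U$ over which $Y\to P$ is finite étale, of degree $\delta$. Lift this cover to a finite étale morphism $b\colon\Y\to\U$. As $\Y$ is affine and $q$ is smooth, the embedding of its special fibre lifts to a closed immersion $u\colon\Y\to q^{-1}(\U)$ with $qu=b$. Therefore
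\[
(q_+\LL)|_\U\simeq b_+\OO_{\Y,\Q}=b_*\OO_{\Y,\Q}.
\]
The inclusion $\OO_{\U,\Q}\to b_*\OO_{\Y,\Q}$ and the map $\delta^{-1}\mathrm{Tr}\colon b_*\OO_{\Y,\Q}\to\OO_{\U,\Q}$ are $\D^\dagger_{\U,\Q}$-linear, and their composite is the identity. By $2^\circ)$ they extend to morphisms $\OO_{\PP,\Q}\to q_+\LL\to\OO_{\PP,\Q}$. The composite is multiplication by a function equal to $1$ on $\U$, so it is the identity.
\end{proof}

\begin{coro}\label{splitall}
Every $\FF\in LD(\PP)$ is a direct summand of $q_+\RG{Y}q^!\FF$.
\end{coro}

\begin{proof}
By \ref{split}, $\FF$ is a direct summand of $q_+(\LL)\otimes\FF$. By \eqref{proj} and \eqref{rules},
\[
q_+(\LL)\otimes\FF\simeq q_+\bigl(\RG{Y}(\OO_{\QQ,\Q})\otimes q^!\FF\bigr)\simeq q_+\RG{Y}q^!\FF .\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{prop}\label{key}
Let $Z$ be any closed subscheme of $P$. If $\E$ is overcoherent on $Z$, then $\RG{Z}\E$ is coherent.
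\end{prop}

\begin{proof}
We may assume that $P$ is affine and integral, and that $Z\ne P$. Since $k$ is perfect, de Jong's theorem \cite[4.1]{dJ} provides a smooth integral quasi-projective $k$-variety $Y$ and a proper, surjective, generically finite étale morphism $a\colon Y\to P$ such that $D=a^{-1}(Z)$ is a strict normal crossing divisor. An immersion $Y\to\mathbb P^N_k$, together with $a$, makes $Y$ a closed subscheme of $\mathbb P^N_P$. We are then in the situation of the previous subsection.

By \ref{splitall} and \eqref{rules}, $\RG{Z}\E$ is a direct summand of
\[
q_+\RG{Y}q^!\RG{Z}\E\simeq q_+\RG{D}q^!\E .
\]
By \ref{trans}, $q^!\E$ is overcoherent on $D$. Lemma \ref{snc}, applied on $\QQ$ to the irreducible components of $D$, shows that $\RG{D}q^!\E$ is coherent. Its direct image by the proper morphism $q$ is coherent, and so is the summand $\RG{Z}\E$.
\end{proof}

\begin{theo}\label{main}
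Let $\PP$ be a smooth formal $\V$-scheme, not necessarily proper, and let $X$ be a closed subscheme of $P$. Let $\E$ be an object of $\Dcoh(\D^\dagger_{\PP,\Q})$, or of $F\text{-}\Dcoh(\D^\dagger_{\PP,\Q})$, with support in $X$. Then $\E$ is overcoherent on $X$ if and only if it is overcoherent.
\end{theo}

\begin{proof}
Suppose that $\E$ is overcoherent on $X$. Let $g\colon\PP'\to\PP$ be smooth and let $T$ be a divisor of $P'$. The complex $g^!\E$ is coherent with support in $g^{-1}(X)$, so
\[
\RG{T}g^!\E\simeq\RG{T}\RG{g^{-1}(X)}g^!\E\simeq\RG{T\cap g^{-1}(X)}g^!\E .
\]
The last complex is coherent by \ref{trans} and \ref{key}. By \eqref{loc}, $({}^\dagger T)g^!\E$ is coherent. Thus $\E$ is overcoherent.

The other implication was known before \cite{Ca09}: by \cite[3.1.7]{Ca04}, every extraordinary inverse image of an overcoherent complex is overcoherent, and in particular coherent.
\end{proof}

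\begin{rema}
Proposition \ref{key} makes no assumption on the support of $\E$, so it also settles a point raised in \cite[1.2.5]{Ca09}. Let $\E$ be overcoherent on $X$, with arbitrary support. Then $\RG{X}\E$ is coherent, and $f^!\RG{X}\E\simeq f^!\E$ whenever $f(P')\subset X$. Hence $\RG{X}\E$ is overcoherent on $X$, and therefore overcoherent by \ref{main}.
\end{rema}

\end{document}
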